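\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\Gal{{\rm Gal}}
\def\Hom{{\rm Hom}}
\def\Ker{{\rm Ker}}
\def\tr{{\rm tr}}
\def\H{{\rm H}}
\def\OO{{\rm O}}
\def\UU{{\rm U}}
\def\EE{{\rm E}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\ov{\overline}
\def\wh{\widehat}
\def\lra{\longrightarrow}
\def\Ga{\Gamma}
\def\La{\Lambda}

\title{Which groups are Brauer groups of K3 surfaces?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finite abelian groups that occur as the Brauer group, modulo constants,
of a K3 surface over a number field. They are the groups
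$\Z/n_1\times\ldots\times\Z/n_{21}$ with $n_1|\ldots|n_{21}$ such that $n_1=1$ or $n_1=n_2$.
We solve the same problem for number fields with a real place, and for the Galois invariant
subgroup of the geometric Brauer group. The three lists are different.
\end{abstract}

\section{Introduction}

Let $X$ be a K3 surface over a number field $k$. Write $\Ga=\Gal(\bar k/k)$ and
$\ov X=X\times_k\bar k$. Let $\Br_0(X)$ be the image of $\Br(k)$ in $\Br(X)$ and let
$\Br_1(X)$ be the kernel of $\Br(X)\to\Br(\ov X)$. A.N. Skorobogatov and Yu.G. Zarhin
proved that $\Br(X)/\Br_0(X)$ and $\Br(\ov X)^\Ga$ are finite \cite{SZ08}. The first of these
groups carries the Brauer--Manin obstruction on $X$, and their theorem raises the question
which finite groups can appear.

The known answers concern special surfaces: Kummer surfaces \cite{SZ12}, diagonal
quartics \cite{IS,GS}, and K3 surfaces with complex multiplication \cite{V}.
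A. V\'arilly-Alvarado compared $\Br(X)/\Br_0(X)$ to the torsion subgroup of an elliptic curve,
and conjectured that its order is bounded in terms of $[k:\Q]$ and the lattice $\Pic(\ov X)$
\cite{VA}. Moduli of K3 surfaces with a Brauer class, which take the place of modular curves
in this comparison, were studied in \cite{MSTV}. A. Cadoret and F. Charles bounded the
$\ell$-primary part of the Brauer group in one-parameter families \cite{CC}.

In this paper we answer the question for arbitrary K3 surfaces, when the number field is
allowed to vary. For elliptic curves the corresponding answer is that every finite subgroup
of $(\Q/\Z)^2$ occurs. Since $\Br(\ov X)\simeq(\Q/\Z)^{22-\rho}$, where $\rho\geq 1$ is the
rank of $\Pic(\ov X)$, one might expect to find every finite subgroup of $(\Q/\Z)^{21}$.
This turns out to be false. Each of these subgroups is isomorphic to a unique group of the form
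\begin{equation}\label{B}
\Z/n_1\times\Z/n_2\times\ldots\times\Z/n_{21},\qquad n_i\geq 1,\qquad n_1|n_2|\ldots|n_{21}.
\end{equation}

\noindent{\bf Theorem A}. {\em
For a finite abelian group $B$ the following are equivalent:

\smallskip

{\rm (i)} $B\simeq\Br(X)/\Br_0(X)$ for a K3 surface $X$ over a number field;

{\rm (ii)} $B\simeq\Br(X)/\Br_1(X)$ for a K3 surface $X$ over a number field;

{\rm (iii)} $B$ has the form $(\ref{B})$ with $n_1=1$ or $n_1=n_2$.

\smallskip

\noindent If these conditions hold, then for every $d\geq 1$ one can choose $X$ of
geometric Picard rank $1$ and degree $2d$, with a rational point.}

\medskip

Condition (iii) cannot be tested one prime at a time. For example, $(\Z/2)^{21}$ and
$(\Z/3)^{20}$ both occur, but their product does not. Different primes are linked by the
determinant of the Galois action on the second cohomology group.

A real place imposes one more condition, which applies in particular when $k=\Q$.

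\medskip

\noindent{\bf Theorem B}. {\em
A finite abelian group is isomorphic to $\Br(X)/\Br_0(X)$ for a K3 surface $X$ over a number field
with a real place if and only if it has the form $(\ref{B})$ with $n_1=1$ or $n_1=n_2=2$.}

\medskip

For the Galois invariant part of the geometric Brauer group the naive expectation is correct.

\medskip

\noindent{\bf Theorem C}. {\em
A finite abelian group is isomorphic to $\Br(\ov X)^\Ga$ for a K3 surface $X$ over a number field
if and only if it can be generated by $21$ elements.}

\medskip

The difference between Theorems A and C comes from the cokernel of the natural map
$\Br(X)\to\Br(\ov X)^\Ga$. J.-L. Colliot-Th\'el\`ene and Skorobogatov proved that this cokernel
is finite for every smooth projective variety in characteristic zero \cite{CTS13}.
It can be non-zero for diagonal quartics, see \cite{GS}. We show that for K3 surfaces
it can be any cyclic group.

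\medskip

\noindent{\bf Theorem D}. {\em
For every $n\geq 1$ there is a K3 surface $X$ of degree $2n$ over a number field $k$ such that
$X(k)\neq\emptyset$, $\Br(X)=\Br(k)$ and $\Br(\ov X)^\Ga\simeq\Z/n$.}

\medskip

Our surfaces are fibres of the universal family over suitable covers of the moduli space.
Hilbert's irreducibility theorem controls their Brauer groups at finitely many primes.
To deal with all other primes at once we use the Kuga--Satake construction and a theorem of
D. Zywina \cite{Z}. The ground field depends on the group to be realised. We do not obtain
a classification over a fixed number field, and V\'arilly-Alvarado's conjecture is not addressed.

The restrictions in Theorems A and B are established in Section \ref{res}. In Section \ref{spec}
we reduce the existence statements to questions about the K3 lattice. These are answered in
Section \ref{con}, where the proofs of all four theorems are completed.

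\section{Brauer groups and coinvariants} \label{res}

Let $\UU$ be the hyperbolic plane and let $\EE_8$ be the negative definite even unimodular
lattice of rank 8. The K3 lattice is $\La=\UU^{\oplus 3}\oplus\EE_8^{\oplus 2}$.
We write $(x.y)$ for the bilinear form of a lattice $M$ and put $Q(x)=(x.x)/2$,
$M_\ell=M\otimes\Z_\ell$, $\wh M=M\otimes\wh\Z$. If a group $G$ acts on a profinite abelian group
$A$, we denote by $I_G(A)$ the closed subgroup generated by the elements $gx-x$, and by
$A_G=A/I_G(A)$ the group of coinvariants.

Let $X$ be a K3 surface over a number field $k$. Put $H=\H^2_{\text{\'et}}(\ov X,\wh\Z(1))$
and let $H_\ell$ be its $\ell$-adic component. The cup-product identifies $H$ with $\wh\La$,
and $\Ga$ acts on $H$ by isometries. Let $T\subset H$ be the orthogonal complement to
$\Pic(\ov X)$. The following description is obtained by standard arguments, cf.~\cite{CTS13}.

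\begin{prop} \label{coinv}
{\rm (i)} For every prime $\ell$ the $\Z_\ell$-module $(H_\ell)_\Ga$ has the same rank as $\Pic(X)$,
and its torsion subgroup is dual to the $\ell$-primary part of $\Br(X)/\Br_0(X)$.

{\rm (ii)} The group $T_\Ga$ is dual to $\Br(\ov X)^\Ga$.
\end{prop}
{\em Proof.} (i) The Kummer sequence gives an exact sequence
$$0\lra\Pic(X)\otimes\Q/\Z\lra\H^2(X,\Q/\Z(1))\lra\Br(X)\lra 0.$$
We have $\H^1(\ov X,\Q/\Z(1))=0$ and $\H^2(\ov X,\Q/\Z(1))=H\otimes\Q/\Z$.
Since $k$ is a number field, $\H^3(k,\Q/\Z(1))=\H^3(k,\bar k^\times)=0$.
Thus the Hochschild--Serre spectral sequence gives an exact sequence
$$\Br(k)\lra\H^2(X,\Q/\Z(1))\lra(H\otimes\Q/\Z)^\Ga\lra 0.$$
It follows that $\Br(X)/\Br_0(X)$ is the quotient of $(H\otimes\Q/\Z)^\Ga$ by the image $D$ of
$\Pic(X)\otimes\Q/\Z$. The group $D$ is divisible, of corank equal to the rank of $\Pic(X)$.
The quotient is finite by \cite{SZ08}, so $D$ is the maximal divisible subgroup.
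Since $\La$ is unimodular, $(H\otimes\Q/\Z)^\Ga$ is the Pontryagin dual of $H_\Ga$, and (i) follows.

(ii) The Kummer sequence on $\ov X$ and the unimodularity of $\La$ identify the Galois module
$\Br(\ov X)$ with the Pontryagin dual of $T$. Now take invariants. $\Box$

\medskip

The next lemma is the source of condition (iii) of Theorem A. Its second part is a case of the
classical relation between the determinant and the Dickson invariant. In the proof we use that a
product of two non-zero linear forms on a vector space is never the zero function,
because a vector space is not a union of two proper subspaces.

\begin{lem} \label{rank}
Let $\ell$ be a prime and let $g$ be an isometry of $\La_\ell$.

\smallskip

{\rm (i)} If $g=1+\ell^a\xi$, where $a\geq 1$ and $\xi$ is an endomorphism of $\La_\ell$, then
the rank of $\xi$ modulo $\ell$ is not $1$.

{\rm (ii)} If $g\equiv 1\bmod\ell$, then $\det(g)=1$. If $g-1$ has rank $1$ modulo $\ell$,
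then $\det(g)=-1$.
\end{lem}
{\em Proof.} (i) The equality $Q(gx)=Q(x)$ reads $(x.\xi x)+\ell^aQ(\xi x)=0$. As $\La$ is even, we get
\begin{equation} \label{alt}
(x.\xi x)\equiv 0\bmod\ell\quad\text{for all}\ x\in\La_\ell.
\end{equation}
If $\xi x=\lambda(x)v$ on $\La/\ell$, with $\lambda\neq 0$ and $v\neq 0$, then $\lambda(x)(x.v)$
vanishes identically, which is impossible.

(ii) Suppose that $g\equiv 1\bmod\ell$. We have $\det(g)=\pm1$, so the claim is clear for odd $\ell$.
For $\ell=2$ write $g=1+2\xi$, so that $\det(g)\equiv 1+2\tr(\xi)\bmod 4$.
If $x_i,y_i$ is a symplectic basis of $\La/2$, then
$\tr(\xi)\equiv\sum_i\big((\xi x_i.y_i)+(\xi y_i.x_i)\big)\bmod 2$.
Each summand is zero by (\ref{alt}) applied to $x_i$, $y_i$ and $x_i+y_i$. Hence $\det(g)=1$.

Now suppose that $gx=x+\lambda(x)v$ on $\La/\ell$, with $\lambda\neq0$ and $v\neq0$. Then
$\lambda(x)\big((x.v)+\lambda(x)Q(v)\big)$ vanishes identically, so $(x.v)=-\lambda(x)Q(v)$.
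In particular, $Q(v)\neq 0$. Lift $v$ to $\tilde v\in\La_\ell$. The reflection
$s(x)=x-Q(\tilde v)^{-1}(x.\tilde v)\tilde v$ is an isometry of $\La_\ell$ of determinant $-1$,
and $sg\equiv 1\bmod\ell$. By the first case, $\det(g)=-1$. $\Box$

\begin{prop} \label{nec}
The group $\Br(X)/\Br_0(X)$ has the form $(\ref{B})$ with $n_1=1$ or $n_1=n_2$.
If $k$ has a real place, then $n_1\leq 2$.
\end{prop}
{\em Proof.} The module $(H_\ell)_\Ga$ is generated by 22 elements and has positive rank.
By Proposition \ref{coinv} (i) the group $\Br(X)/\Br_0(X)$ has the form (\ref{B}).
Assume that $n_1>1$. Then $\Pic(X)$ has rank 1, so for every prime $\ell$ we have
\begin{equation} \label{shape}
(H_\ell)_\Ga\simeq\Z_\ell\oplus\Z_\ell/n_1\oplus\ldots\oplus\Z_\ell/n_{21}.
\end{equation}
Comparing orders we see that $H/n_1\to H_\Ga/n_1$ is an isomorphism. Thus $\Ga$ acts trivially on $H/n_1$.

The determinant of the action on $H_\ell$ is a character $\Ga\to\{\pm1\}$. It is well known
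that this character does not depend on $\ell$, see e.g.~\cite{CEJ}. Indeed, its value on almost every
Frobenius element is determined by the zeta function of the reduction of $X$, and one applies
the Chebotarev density theorem. Lemma \ref{rank} (ii), used at a prime factor of $n_1$, shows
that the character is trivial.

Suppose that $n_1\neq n_2$. Choose a prime $\ell$ dividing $n_2/n_1$ and let $a\geq 0$ be the
$\ell$-adic valuation of $n_1$. By (\ref{shape}) there is a basis $v_0,\ldots,v_{21}$ of $H_\ell$
such that $I_\Ga(H_\ell)$ is spanned by $n_1v_1,\ldots,n_{21}v_{21}$.
For every $g\in\Ga$ the reduction of $\ell^{-a}(g-1)$ modulo $\ell$ takes values in the
line spanned by $v_1$. For some $g$ this reduction is non-zero, hence of rank 1.
If $a\geq 1$, this contradicts Lemma \ref{rank} (i). If $a=0$, then $\det(g)=-1$
by Lemma \ref{rank} (ii), which is again a contradiction. Thus $n_1=n_2$.

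Finally, the complex conjugation at a real place acts on $H$ through an involution of
$\H^2(X(\C),\Z(1))$. This involution is non-trivial, as it exchanges $\H^{2,0}$ and $\H^{0,2}$.
By Minkowski's lemma it is not congruent to 1 modulo an integer greater than 2,
so $n_1\leq 2$. $\Box$

\section{Specialisation} \label{spec}

\subsubsection*{Eichler transvections}

Fix $d\geq 1$. Let $e,f$ and $e',f'$ be standard bases of two orthogonal copies of $\UU$ in $\La$,
and let $K=\UU\oplus\EE_8^{\oplus 2}$ be the orthogonal complement to their sum.
Put $h=e'+df'$ and $w=e'-df'$, so that $Q(h)=d$ and $Q(w)=-d$. The orthogonal complement to $h$ is
$$L=\Z e\oplus\Z f\oplus L_0,\qquad\text{where}\quad L_0=K\oplus\Z w.$$
If an isometry $g$ of $\wh\La$ fixes $h$, then $(g-1)\wh\La\subset\wh L$.

Let $G$ be the group of isometries of $\La$ that fix $h$ and preserve each of the two connected
components of the period domain in $\P(L\otimes\C)$. For $u\in\{e,f\}$ and $v\in L_0$
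we have the Eichler transvection
$$E(u,v)\colon x\mapsto x+(x.u)v-\big((x.v)+Q(v)(x.u)\big)u.$$
It is an isometry fixing $h$, and $E(u,v)^n=E(u,nv)$. It is connected to the identity by the real
isometries $E(u,tv)$, hence belongs to $G$.

\begin{lem} \label{eich}
Let $u\in\{e,f\}$, let $v\in L_0$ be primitive, and let $(v.L)=\delta\Z$. For $g=E(u,nv)$ we have
$$(g-1)\La=\Z\,nv+\Z\,nu,\qquad (g-1)L=\Z\big(nv-n^2Q(v)u\big)+\Z\,n\delta u.$$
For fixed $n$, the sum of the groups $(g-1)L$ over all such $u$ and $v$ is $nL$.
\end{lem}
{\em Proof.} The pair $\big((x.u),(x.v)\big)$ ranges over $\Z\times\delta\Z$ when $x\in L$.
It ranges over $\Z^2$ when $x\in\La$, because $u$ and $v$ span a primitive sublattice of a
unimodular lattice. This gives both formulae. For $v\in K$ we have $\delta=1$, so the sum contains
$ne$ and $nf$. It therefore contains $nv$ for all $v\in L_0$. $\Box$

\subsubsection*{The universal family}

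Consider the Hilbert scheme over $\Q$ of K3 surfaces embedded by the complete linear system
of the third power of a primitive ample line bundle of degree $2d$. It is smooth and geometrically
connected, and the monodromy group of its universal family over $\C$ is $G$.
Indeed, its quotient by the connected group of projective transformations is the moduli stack
of polarised K3 surfaces. By the Torelli theorem and the surjectivity of the period map, this stack is
the quotient by $G$ of the complement to a locally finite union of hyperplane sections in one
component of the period domain. See \cite[Ch.~5--7]{H}.

Let $S_0$ be the total space of the universal family. Pulling the family back to $S_0$ we obtain
a family of polarised K3 surfaces with a section, and with the same monodromy group.
Choose a base point $s_0\in S_0(\C)$ and a marking of its fibre which sends the polarisation to $h$.
The \'etale fundamental group $\pi_1(S_0)$ of the $\Q$-scheme $S_0$ then acts on $\wh\La$.
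Let $\Pi_0\subset\OO(\wh\La)$ be its image. This group fixes $h$ and contains $G$.

If $s_0$ is a real point, then complex conjugation defines an involution $c\in\Pi_0$.
The following lemma is part of the classical theory of real K3 surfaces, cf.~\cite[\S3]{N}.

\begin{lem} \label{real}
Let $M\subset L$ be a sublattice which is either isomorphic to $\UU$, or generated by a vector of
square $2$. We can choose $s_0\in S_0(\R)$ and the marking so that $c$ is the involution of $\La$
equal to $-1$ on $M$ and to $1$ on $M^\perp$.
\end{lem}
{\em Proof.} Call this involution $\iota$. Both $M$ and $M^\perp\cap L$ have exactly one positive
square. Choose $x\in M\otimes\R$ and $y\in(M^\perp\cap L)\otimes\R$ with $Q(x)=Q(y)>0$,
so general that the only vectors of $\La$ orthogonal to both are the multiples of $h$.
There is a marked K3 surface $Y$ with period $\omega=x+iy$. We have $\Pic(Y)=\Z h$, and after changing
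the sign of the marking we can assume that $h$ is ample. The isometry $-\iota$ sends $\omega$ to
$\ov\omega$ and $h$ to $-h$. By the Torelli theorem it is induced by an anti-holomorphic
involution of $Y$, which defines a model of $Y$ over $\R$. The Lefschetz number of this involution
is $2\,{\rm rk}(M)-20\neq0$, so $Y(\R)\neq\emptyset$. Hence $h$ is the class of a line bundle
defined over $\R$, and we obtain a real point of $S_0$. Because of the Tate twist,
complex conjugation acts on $\H^2(Y,\Z(1))$ as $\iota$. $\Box$

\subsubsection*{Galois images of the fibres}

For an abelian scheme $A$ over a connected $\Q$-scheme $U$ we denote by $\rho_A$ the representation
of $\pi_1(U)$ on the full Tate module of $A$. A point $u\in U(\Q)$ defines a decomposition group
$D_u\subset\pi_1(U)$, up to conjugation. Densities of subsets of $\P^n(\Q)$ are taken with respect to
the usual height. We need the following case of \cite[Thm.~1.1]{Z}.

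\begin{theo}[Zywina] \label{zyw}
Let $U\subset\P^n_\Q$, $n\geq1$, be a non-empty open set and let $A$ be an abelian scheme of positive
relative dimension over $U$. There is a constant $C$ such that
$[\rho_A(\pi_1(U)):\rho_A(D_u)]\leq C$ for all $u$ in a subset of $U(\Q)$ of density $1$.
\end{theo}

\begin{prop} \label{image}
Let $\Pi\subset\Pi_0$ be an open subgroup. There is a positive integer $C$ with the following property.
For every $m\geq1$ there exist a K3 surface $X$ over a number field $k$ with $X(k)\neq\emptyset$,
a primitive polarisation of $X$ of degree $2d$, and an isometry $H\simeq\wh\La$ sending this
polarisation to $h$, such that the image of $\Ga$ is a subgroup of $\Pi$ of index at most $C$
which has the same image in $\OO(\La/m)$ as $\Pi$.

If $s_0$ is real and $c\in\Pi$, then $k$ can be chosen with a real place.
\end{prop}
{\em Proof.} Let $S\to S_0$ be the connected finite \'etale cover such that $\pi_1(S)$ is the preimage
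of $\Pi$. We regard $S$ as a $\Q$-scheme; it need not be geometrically connected.
The Kuga--Satake construction gives a connected finite \'etale cover $S'\to S$ and an abelian
scheme $A'$ over $S'$ such that, for every prime $\ell$, the $\pi_1(S')$-module $L_\ell$ embeds into the
module of endomorphisms of the $\ell$-adic Tate module of $A'$, see \cite{D} and \cite[\S\S4--5]{MP}.
In particular, $\Ker(\rho_{A'})$ acts trivially on $\wh\La$.

Replacing $S$ by a dense open subset does not change the image of $\pi_1(S)$. So we can assume that
there is a finite \'etale map $S\to U$, where $U$ is open in $\P^n_\Q$.
Let $A$ be the Weil restriction of $A'$ from $S'$ to $U$. The representation $\rho_A$ is induced
from $\rho_{A'}$, hence $R=\Ker(\rho_A)$ satisfies
$$R\subset\Ker(\rho_{A'})\subset\pi_1(S')\subset\pi_1(S)\subset\pi_1(U).$$
Let $C$ be the constant of Theorem \ref{zyw} for $A$.

Given $m$, choose an open normal subgroup $W$ of $\pi_1(U)$ contained in the kernel of
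$\pi_1(S)\to\OO(\La/m)$. By Hilbert's irreducibility theorem we have $D_uW=\pi_1(U)$ for all
$u\in U(\Q)$ outside a thin set, and thin sets have density 0, see \cite[Ch.~9 and 13]{S}.
Hence the points $u\in U(\Q)$ such that
$$D_uW=\pi_1(U)\qquad\text{and}\qquad[\pi_1(U):D_uR]\leq C$$
have density 1. For such a point the fibre of $S\to U$ is a single closed point $s$,
with decomposition group $D_s=D_u\cap\pi_1(S)$. As $W$ and $R$ are contained in $\pi_1(S)$,
we get $D_sW=\pi_1(S)$ and $[\pi_1(S):D_sR]\leq C$. Thus the K3 surface above $s$,
defined over the residue field $k$ of $s$, has the required properties.

If $s_0$ is real and $c\in\Pi$, then $s_0$ lifts to a real point of the cover. By smoothness, the set
$S(\R)$ remains non-empty after shrinking $S$. Its image in $U(\R)$ is open, so the rational points
of this image have positive lower density. We can choose $u$ among them, and then $k$ has a real
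place. $\Box$

\begin{cor} \label{main}
For every open subgroup $\Pi\subset\Pi_0$ there is a K3 surface $X$ of geometric Picard rank $1$ and
degree $2d$ over a number field $k$ such that $X(k)\neq\emptyset$ and
$$\Br(X)/\Br(k)\simeq\wh L/I_\Pi(\wh\La),\qquad\Br(\ov X)^\Ga\simeq\wh L/I_\Pi(\wh L).$$
If $s_0$ is real and $c\in\Pi$, then $k$ can be chosen with a real place.
\end{cor}
{\em Proof.} Choose $N\geq 1$ such that $\Pi$ contains every element of $\Pi_0$ congruent to 1 modulo $N$.
Then $\Pi$ contains the transvections $E(u,Nv)$, so by Lemma \ref{eich} we have
\begin{equation} \label{chain}
N\wh L\subset I_\Pi(\wh L)\subset I_\Pi(\wh\La)\subset\wh L.
\end{equation}
Apply Proposition \ref{image} with $m=N^2\,C!$, and let $\Pi'\subset\Pi$ be the image of $\Ga$.

The group $\Pic(\ov X)$ is fixed by a subgroup of finite index in $\Pi$, hence by the
transvections $E(u,N'v)$ for some $N'\geq1$. A vector fixed by an isometry $g$ is orthogonal to the
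image of $g-1$. By Lemma \ref{eich} the group $\Pic(\ov X)$ is orthogonal to $L$.
Thus $\Pic(\ov X)=\Z h$ and $T=\wh L$.

We claim that $I_{\Pi'}(M_\ell)=I_\Pi(M_\ell)$ for $M\in\{\La,L\}$ and every prime $\ell$.
Suppose first that $\ell$ divides $m$. Then $\ell N$ divides $m$. Each $g\in\Pi$ is congruent
modulo $m$ to some $g'\in\Pi'$, and (\ref{chain}) gives
$$(g-g')M_\ell\subset m\La_\ell\cap L_\ell=mL_\ell\subset\ell\,I_\Pi(M_\ell).$$
Hence $I_\Pi(M_\ell)=I_{\Pi'}(M_\ell)+\ell\,I_\Pi(M_\ell)$, and the claim follows from Nakayama's lemma.

If $\ell$ does not divide $m$, then $\ell>C$ and $\ell$ is coprime to $N$. A subgroup of index less than
$\ell$ in a finite group contains all elements of order $\ell$, since they act trivially on the set
of cosets. Therefore the image of $\Pi'$ in $\OO(\La/\ell)$ contains the reductions of all $E(u,Nv)$.
Lemma \ref{eich} and Nakayama's lemma give $I_{\Pi'}(L_\ell)=L_\ell$, so all the modules in question
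are equal to $L_\ell$. This proves the claim.

Since $\La/L\simeq\Z$, it follows from (\ref{chain}) that the torsion subgroup of
$(\La_\ell)_\Pi$ is $L_\ell/I_\Pi(\La_\ell)$. A finite abelian group is isomorphic to its dual,
so we conclude by Proposition \ref{coinv}. $\Box$

\section{Constructing Brauer groups} \label{con}

For a sublattice $J\subset L$ of finite index we define
$$\Pi(\La,J)=\{g\in\Pi_0\,|\,(g-1)\wh\La\subset\wh J\,\},\qquad
\Pi(L,J)=\{g\in\Pi_0\,|\,(g-1)\wh L\subset\wh J\,\}.$$
These are the subgroups of elements that preserve $\wh J$ and act trivially on $\wh\La/\wh J$ and on
$\wh L/\wh J$, respectively. They are open: if $NL\subset J$, they contain all elements of $\Pi_0$
congruent to 1 modulo $N$.

Given a group (\ref{B}) and a basis $v_1,\ldots,v_{21}$ of $L$, we put
\begin{equation} \label{J}
J=\Z\,n_1v_1\oplus\ldots\oplus\Z\,n_{21}v_{21},
\end{equation}
so that $L/J$ is isomorphic to this group. Let $M$ be $\La$ or $L$, and let $\Pi=\Pi(M,J)$.
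By definition, $I_\Pi(\wh M)\subset\wh J$. To prove equality it is enough to exhibit isometries $g$ of
$\La$ which belong to $\Pi_0$ and are such that the sum of the groups $(g-1)M$ is $J$.
Indeed, these isometries then lie in $\Pi$.

\subsubsection*{Proof of Theorem A}

Proposition \ref{nec} shows that (i) implies (iii). If $\Pic(\ov X)$ has rank at least 2, then
$\Br(X)/\Br_1(X)$ is a finite subgroup of $(\Q/\Z)^{20}$, so it has the form (\ref{B}) with $n_1=1$.
If $\Pic(\ov X)\simeq\Z$, then $\H^1(k,\Pic(\ov X))=0$, hence $\Br_1(X)=\Br_0(X)$.
Thus (ii) also implies (iii). It remains to realise every group in (iii) as $\Br(X)/\Br(k)$,
where $X$ has geometric Picard rank 1, degree $2d$, and a rational point.

Choose $v_1\in K$ of square 2 and complete it to a basis $v_1,v_3,\ldots,v_{20}$ of $L_0$.
Put $v_2=e$ and $v_{21}=f$, and define $J$ by (\ref{J}). Consider the transvections
$$E(e,n_2v_1),\qquad E(e,n_iv_i)\ \ (3\leq i\leq20),\qquad E(f,n_{21}v_1).$$
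By Lemma \ref{eich}, the sum of the corresponding groups $(g-1)\La$ is
$$\Z\,n_2v_1\oplus\Z\,n_2v_2\oplus\Z\,n_3v_3\oplus\ldots\oplus\Z\,n_{21}v_{21}.$$
If $n_1=n_2$, this is $J$. If $n_1=1$, we apply Lemma \ref{real} to $\Z v_1$.
Then $c(x)=x-(x.v_1)v_1$, so $(c-1)\La=\Z v_1$, and after adding $c$ to our list the sum becomes $J$.

In both cases $\Pi=\Pi(\La,J)$ satisfies $I_\Pi(\wh\La)=\wh J$.
Corollary \ref{main} gives a K3 surface as required, with $\Br(X)/\Br(k)\simeq L/J$. $\Box$

\subsubsection*{Proof of Theorem B}

The condition is necessary by Proposition \ref{nec}. When $n_1=1$, the group $\Pi$ in the previous
proof contains $c$, so the field $k$ can be chosen with a real place.

Now let $n_1=n_2=2$. This time we take $v_1=f$, $v_2=e$, and any basis $v_3,\ldots,v_{21}$ of $L_0$.
Apply Lemma \ref{real} to $\Z e\oplus\Z f$. This lattice is an orthogonal direct summand of $\La$, so
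$(c-1)\La=\Z\,2v_1\oplus\Z\,2v_2$. By Lemma \ref{eich}, when $g$ ranges over $c$ and the transvections
$E(e,n_iv_i)$ for $3\leq i\leq21$, the sum of the groups $(g-1)\La$ is $J$.
Thus $\Pi=\Pi(\La,J)$ contains $c$ and satisfies $I_\Pi(\wh\La)=\wh J$, and Corollary \ref{main}
applies. $\Box$

\subsubsection*{Proof of Theorem C}

The condition is necessary because $\Br(\ov X)$ embeds into $(\Q/\Z)^{21}$.
Conversely, consider an arbitrary group (\ref{B}) and put $d=n_2/n_1$.
Let $z\in K$ be a primitive isotropic vector and let $v_3,\ldots,v_{20}$ be a basis of $K$.
Together with
$$v_1=w+dz,\qquad v_2=e,\qquad v_{21}=f$$
these vectors form a basis of $L$. We have $Q(v_1)=-d$ and $(v_1.L)=2d\Z+d\Z=d\Z$.
For $g=E(e,n_1v_1)$ Lemma \ref{eich} gives
$$(g-1)L=\Z(n_1v_1+n_1n_2e)+\Z\,n_2e=\Z\,n_1v_1\oplus\Z\,n_2v_2.$$
For $3\leq i\leq20$ we have $(v_i.L)=\Z$. Hence the transvections $E(e,n_iv_i)$ and $E(f,n_{21}v_3)$
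contribute $\Z\,n_iv_i+\Z\,n_iv_2$ and $\Z\,n_{21}v_3+\Z\,n_{21}v_{21}$, respectively.
The sum of all these groups is $J$. Thus $\Pi=\Pi(L,J)$ satisfies $I_\Pi(\wh L)=\wh J$, and
Corollary \ref{main} gives a K3 surface with $\Br(\ov X)^\Ga\simeq L/J$. $\Box$

\subsubsection*{Proof of Theorem D}

Take $d=n$, $J=\Z\,ne\oplus\Z f\oplus L_0$ and $\Pi=\Pi(L,J)$.
Let $g$ range over the transvections $E(f,v)$ and $E(e,nv)$, where $v\in L_0$ is primitive.
By Lemma \ref{eich} the sum of the groups $(g-1)L$ is $J$, so $I_\Pi(\wh L)=\wh J$.

Now consider $g=E(e,w)$. Since $Q(w)=-n$ and $(w.L)=2n\Z$, we have
$$(g-1)L=\Z(w+ne)+\Z\,2ne\subset J,$$
hence $g\in\Pi$. On the other hand, $(g-1)\La$ contains $e$. Therefore $I_\Pi(\wh\La)=\wh L$.
The surface provided by Corollary \ref{main} satisfies $\Br(X)=\Br(k)$ and
$\Br(\ov X)^\Ga\simeq L/J\simeq\Z/n$. $\Box$

\end{document}
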